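\documentclass[11pt]{amsart}
\usepackage{times}
\usepackage{amssymb,amsfonts,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\EE{\mathbb E}
\newcommand\RR{\mathbb R}
\newcommand\PP{\mathbb P}
\newcommand\cF{\mathcal F}
\newcommand\cK{\mathcal K}

\begin{document}

\title[Singular FBSDEs and Convex Duality]{Singular FBSDEs and Convex Duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the existence and uniqueness theorem of Carmona and Delarue for
Forward-Backward Stochastic Differential Equations (FBSDEs) with a degenerate forward component and
a monotone, possibly discontinuous, terminal condition. The proof uses no partial differential
equation and no regularization. The terminal value of the backward component is obtained by
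minimizing a convex functional, whose optimality condition is exactly the relaxed terminal
condition. A single monotonicity estimate then gives uniqueness and bounds the martingale integrand
by a multiple of the forward volatility. The uniform bound in the original statement follows when
this volatility is bounded, and we show that it can fail otherwise. We also recover, in a few
lines, the point mass created by a binary terminal condition.
\end{abstract}

\maketitle

\section{\textbf{Introduction}}
\label{se:intro}

This paper is concerned with the solvability of the so-called singular FBSDEs, which were introduced
in \cite{cdet,CD} as models for the price of emission allowances. Their terminal condition is a
discontinuous function of a forward component that carries no noise of its own, so that the classical
results on fully-coupled FBSDEs, such as \cite{HuPeng,PengWu,Delarue02}, do not apply. Carmona and
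Delarue \cite[Theorem 2.2]{CD} proved that these equations are nevertheless uniquely solvable, provided that
the terminal value is left free inside the jumps of the terminal condition. (Statements of
\cite{cdet,CD} are numbered and quoted as in the arXiv versions.)

\vskip 2pt
The proof in \cite{CD} goes through a viscous conservation law. The terminal condition is
mollified, the coefficients are truncated and extra noise is added. Gradient estimates, Schauder
theory, an induction in time, a compactness argument and boundary estimates then remove these
approximations. Uniqueness is derived from a comparison lemma and an $L^1$ conservation property.
The subsequent works \cite{CCC,CY}, which allow for more general terminal conditions, rest on the
same construction, and we know of no other proof.

\vskip 2pt
In the present paper, we work directly with the singular equation. It reads
\begin{equation}
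\label{eq:fbsde}
\left\{
\begin{split}
&dP_t=b(P_t)dt+\sigma(P_t)dW_t,\\
&dE_t=-f(P_t,Y_t)dt,\\
&dY_t=\langle Z_t,dW_t\rangle,\qquad 0\le t\le T,
\end{split}
\right.
\end{equation}
where $f$ is increasing in its second argument, and $Y_T$ is tied to $E_T$ by a non-decreasing function
$\phi$. As $P$ is autonomous and $Y$ is a martingale, the only real unknown is the random variable
$\xi=Y_T$. We choose it as a minimizer of a convex functional over all the random variables with values in
$[0,1]$. Comparing $\xi$ with the single competitor $\phi(E_T)$ shows that equality holds in
Young's inequality for an anti-derivative of $\phi$, and this equality is the relaxed terminal
condition. The rest of the theorem comes from the sign of $(E_T-E_T')(Y_T-Y_T')$ for two
solutions.

\vskip 2pt
Both tools have a long history. Our functional is the dual, in the sense of Bismut \cite{Bismut},
of a convex control problem; see \cite{DZ} for a recent account with non-smooth costs. In discrete
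time, Carmona, Fehr and Hinz \cite{CFH} constructed allowance prices from a primal problem of this kind,
under an assumption that excludes point masses at the threshold. Pairing the increments of the forward
and backward components is the monotonicity method of Hu and Peng \cite{HuPeng} and Peng and Wu
\cite{PengWu}. It is a known source of Lipschitz bounds for value functions, see for example
\cite[Lemma A.1]{Meynard}. It also gives uniqueness in \cite[Theorem 1]{cdet}, for a discontinuous
terminal condition and a forward equation that is elliptic near the jump. Our contribution is to
observe that the dual problem solves \eqref{eq:fbsde} in one step, and that one monotonicity
estimate replaces all the gradient estimates. No duality theorem and no result on FBSDEs is invoked.

\vskip 2pt
Our statement differs from that of \cite{CD} on one point. There, $|Z_t|$ is said to be bounded by a
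constant, while $\sigma$ is only assumed to have linear growth. We prove that $|Z_t|\le C|\sigma(P_t)|$,
which is also what the gradient estimate of \cite{CD} provides. This gives the announced bound when
$\sigma$ is bounded. When it is not, the announced bound is false in general.

\vskip 2pt
Section \ref{se:main} contains the theorem and its complete proof. In Section \ref{se:dirac}, we
deduce from it the two results of \cite{CD} on the point mass of $E_T$. The counterexample to the
uniform bound on $Z$ is given in an appendix.

\section{\textbf{The Existence and Uniqueness Theorem}}
\label{se:main}

Let $T>0$, let $W$ be a $d$-dimensional Brownian motion on a complete probability space
$(\Omega,\cF,\PP)$, and let $(\cF_t)_{0\le t\le T}$ be its augmented filtration. Vectors and matrices are
equipped with the Euclidean norm. The function $\phi:\RR\to\RR$ is non-decreasing, with $\inf\phi=0$ and
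$\sup\phi=1$, and $\phi_-(x)$ and $\phi_+(x)$ denote its left and right limits at $x$. The assumptions on
$b:\RR^d\to\RR^d$, $\sigma:\RR^d\to\RR^{d\times d}$ and $f:\RR^d\times\RR\to\RR$ are those of \cite{CD}.

\vskip 4pt\noindent
({\bf A}) For some constants $L\ge1$ and $1/L\le\ell_1\le\ell_2\le L$, and for all $p,p'\in\RR^d$ and $y,y'\in\RR$,

\vskip 2pt
(A.1) $|b(p)|+|\sigma(p)|\le L(1+|p|)$ and $|b(p)-b(p')|+|\sigma(p)-\sigma(p')|\le L|p-p'|$;

\vskip 2pt
(A.2) $|f(p,y)|\le L(1+|p|+|y|)$, $|f(p,y)-f(p',y)|\le L|p-p'|$, and
$$
\ell_1|y-y'|^2\le(y-y')\bigl[f(p,y)-f(p,y')\bigr]\le\ell_2|y-y'|^2.
$$

By a \emph{solution} on $[t_0,T]$, $t_0<T$, we mean a progressively measurable 4-tuple $(P,E,Y,Z)$ that satisfies
\eqref{eq:fbsde} on this interval, with $(P_{t_0},E_{t_0})$ square integrable, $\EE\int_{t_0}^T|Z_t|^2dt<\infty$, and
\begin{equation}
\label{eq:terminal}
\PP\bigl\{\phi_-(E_T)\le Y_T\le\phi_+(E_T)\bigr\}=1.
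\end{equation}
The usual integrability condition on $Z$ amounts here to saying that $Y$ is $[0,1]$-valued, which is the class in
which uniqueness is proven in \cite{CD}. By (A.1--2), $\sup_t(|P_t|+|E_t|)$ is square integrable.

\begin{theorem}
\label{thm:main}
Under {\rm({\bf A})}, for every $(p,e)\in\RR^d\times\RR$, there is a unique solution on $[0,T]$ such that $(P_0,E_0)=(p,e)$.
Moreover, for a constant $C$ that depends only on $L$ and $T$, a version of $Z$ satisfies
\begin{equation}
\label{eq:Z}
|Z_t|\le C|\sigma(P_t)|,\qquad 0\le t\le T.
\end{equation}
In particular, $|Z_t|\le CL(1+|P_t|)$, and $|Z_t|\le CL$ if $\sigma$ is bounded by $L$.
\end{theorem}

We shall use twice the following consequence of Fubini's theorem and the tower property. If $M$ is a bounded
continuous martingale and $\alpha$ is a progressively measurable process in $L^1(dt\otimes d\PP)$, then
\begin{equation}
\label{eq:tower}
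\EE\biggl[M_T\int_t^T\alpha_sds\,\Big|\,\cF_t\biggr]=\EE\biggl[\int_t^TM_s\alpha_sds\,\Big|\,\cF_t\biggr].
\end{equation}

\subsection{\textbf{Existence via Minimization}}
\label{sub:existence}

We set
$$
F(p,y)=\int_0^yf(p,r)dr,\qquad \Phi(x)=\int_0^x\phi(r)dr,\qquad \Psi(y)=\sup_{x\in\RR}\bigl[xy-\Phi(x)\bigr].
$$
The function $\Psi$ is convex and lower semicontinuous, with values in $[0,+\infty]$. The concave function
$x\mapsto xy-\Phi(x)$ has left and right derivatives $y-\phi_-(x)$ and $y-\phi_+(x)$. Therefore,
\begin{equation}
\label{eq:young}
\Phi(x)+\Psi(y)-xy\ge0,\quad\text{with equality if and only if }\ \phi_-(x)\le y\le\phi_+(x).
\end{equation}
Let $P$ be the strong solution of the first equation in \eqref{eq:fbsde} with $P_0=p$, and let
$\cK=\{\xi\in L^2(\cF_T):0\le\xi\le1\}$. For $\xi\in\cK$, we write $(\xi_t)_{0\le t\le T}$ for the continuous version of
the martingale $\EE[\xi|\cF_t]$, and we define
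$$
J(\xi)=\EE\biggl[\int_0^TF(P_t,\xi_t)dt-e\,\xi+\Psi(\xi)\biggr]\in(-\infty,+\infty].
$$

\begin{proposition}
\label{prop:existence}
The functional $J$ has a minimizer $\xi$ on $\cK$. The processes $Y_t=\xi_t$ and
$E_t=e-\int_0^tf(P_s,\xi_s)ds$, together with $P$ and the integrand $Z$ in the martingale representation of $Y$,
form a solution.
\end{proposition}

{\bf Proof.}
\textit{First Step. The Minimum is Attained.}
The functional $J$ is convex, since $F(p,\cdot)$ and $\Psi$ are convex. Its first two terms are finite and continuous
on $\cK$ for the $L^2$ norm, because $F(p,\cdot)$ is $L(2+|p|)$-Lipschitz on $[0,1]$. The last one is lower
semicontinuous by Fatou's lemma, and it vanishes at $\xi\equiv\phi(0)$ by \eqref{eq:young}. A convex lower
semicontinuous functional, not identically $+\infty$, attains its minimum on a bounded closed convex subset of a Hilbert
space \cite[Corollary 3.23]{Brezis}. So $J$ has a minimizer $\xi$, and $\Psi(\xi)$ is integrable.

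\vspace{5pt}
\textit{Second Step. The Terminal Condition.}
Only \eqref{eq:terminal} remains to be checked. Let $\eta=\phi(E_T)\in\cK$. By \eqref{eq:young},
$\Psi(\eta)=\eta E_T-\Phi(E_T)$, which is integrable since $|\Phi(x)|\le|x|$. By (A.2),
$F(p,y+h)\le F(p,y)+f(p,y)h+\ell_2h^2/2$. Using this bound and the convexity of $\Psi$, and then \eqref{eq:tower},
we get, for $\theta\in(0,1]$,
\begin{equation*}
\begin{split}
0&\le\theta^{-1}\bigl[J\bigl(\xi+\theta(\eta-\xi)\bigr)-J(\xi)\bigr]\\
&\le\EE\biggl[\int_0^Tf(P_t,\xi_t)(\eta_t-\xi_t)dt-e(\eta-\xi)+\Psi(\eta)-\Psi(\xi)\biggr]+\theta\ell_2T/2\\
&=\EE\bigl[-E_T(\eta-\xi)+\Psi(\eta)-\Psi(\xi)\bigr]+\theta\ell_2T/2\\
&=-\EE\bigl[\Phi(E_T)+\Psi(\xi)-E_T\,\xi\bigr]+\theta\ell_2T/2.
\end{split}
\end{equation*}
Letting $\theta$ tend to $0$, we see that the non-negative random variable $\Phi(E_T)+\Psi(\xi)-E_T\xi$ vanishes almost surely. By
\eqref{eq:young}, this is \eqref{eq:terminal}. \qed

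\subsection{\textbf{Uniqueness via Monotonicity}}

We set $C_0=L^2\exp[(L+L^2/2)T]$.

\begin{lemma}
\label{lem:stability}
Let $(P,E,Y,Z)$ and $(P',E',Y',Z')$ be two solutions on $[t,T]$, and write $\delta P=P-P'$, and so on. Then, almost surely,
\begin{equation}
\label{eq:stability}
|\delta Y_t|\le N:=\EE\biggl[\frac1{T-t}\int_t^T|\delta Y_s|^2ds\,\Big|\,\cF_t\biggr]^{1/2}
\le C_0|\delta P_t|+\frac{|\delta E_t|}{\ell_1(T-t)}.
\end{equation}
\end{lemma}

{\bf Proof.}
The first inequality holds because $|\delta Y|^2$ is a submartingale. If $E_T>E_T'$, then
$Y_T\ge\phi_-(E_T)\ge\phi_+(E_T')\ge Y_T'$. By symmetry, $\delta E_T\,\delta Y_T\ge0$ almost surely. Moreover, It\^o's formula,
(A.1) and Gronwall's lemma give $\EE[|\delta P_s|^2|\cF_t]\le\exp[(2L+L^2)T]\,|\delta P_t|^2$ for $s\ge t$.
Hence, by \eqref{eq:tower}, (A.2) and the Cauchy-Schwarz inequality,
\begin{equation*}
\begin{split}
0\le\EE\bigl[\delta E_T\,\delta Y_T|\cF_t\bigr]
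&=\delta E_t\,\delta Y_t-\EE\biggl[\int_t^T\delta Y_s\bigl[f(P_s,Y_s)-f(P_s',Y_s')\bigr]ds\,\Big|\,\cF_t\biggr]\\
&\le|\delta E_t|\,N-\ell_1(T-t)N^2+L\exp[(L+L^2/2)T]\,(T-t)\,|\delta P_t|\,N.
\end{split}
\end{equation*}
It remains to divide by $\ell_1(T-t)N$ on the event $\{N>0\}$, and to recall that $1/\ell_1\le L$. \qed

\vskip 6pt
Uniqueness in Theorem \ref{thm:main} follows at once. Two solutions with the same initial condition share the same
$P$, and \eqref{eq:stability} at $t=0$ gives $N=0$. Thus $Y=Y'$ by continuity, so that $E=E'$, and $Z=Z'$ almost everywhere for
$dt\otimes d\PP$.

\subsection{\textbf{End of the Proof of Theorem \ref{thm:main}}}

Let $(P,E,Y,Z)$ be the solution starting from $(p,e)$. We now prove \eqref{eq:Z}.

\vspace{5pt}
\textit{First Step. The Value Function.}
Fix $t<T$. For $(p',e')\in\RR^d\times\RR$, we apply Proposition \ref{prop:existence} to the Brownian motion
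$(W_{t+r}-W_t)_{0\le r\le T-t}$ in its own augmented filtration. This produces a solution on $[t,T]$ starting from $(p',e')$, whose
backward component has a deterministic initial value, denoted by $v(t,p',e')$. It is a solution for the filtration
$(\cF_s)_{t\le s\le T}$ as well, since the stochastic integrals are unchanged. Lemma \ref{lem:stability}, applied to two such
solutions, shows that $v(t,\cdot,\cdot)$ is Lipschitz continuous. Applied to one of them and to $(P,E,Y,Z)$, it gives
\begin{equation}
\label{eq:v}
|Y_t-v(t,p',e')|\le C_0|P_t-p'|+\frac{|E_t-e'|}{\ell_1(T-t)}.
\end{equation}
Outside a single null set, this holds for all rational $(p',e')$, hence for all $(p',e')$ by continuity.

\vspace{5pt}
\textit{Second Step. Conditional Variance of the Increments.}
Fix $s<T$ and take $0<h<(T-s)/2$. We use \eqref{eq:v} with $t=s+h$ and $(p',e')=(P_s,E_s)$. The $\cF_s$-measurable random variable
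$V=v(s+h,P_s,E_s)$ then satisfies
$$
|Y_{s+h}-V|\le C_0\biggl|\int_s^{s+h}\sigma(P_r)dW_r\biggr|+\rho_h,\qquad
\rho_h=\int_s^{s+h}\Bigl(C_0|b(P_r)|+\frac{2|f(P_r,Y_r)|}{\ell_1(T-s)}\Bigr)dr,
$$
and $\EE[\rho_h^2]=O(h^2)$. Since $Y_s$ is the best mean square approximation of $Y_{s+h}$ given $\cF_s$, It\^o's isometry yields
\begin{equation*}
\begin{split}
\EE\biggl[\int_s^{s+h}|Z_r|^2dr\,\Big|\,\cF_s\biggr]
&=\EE\bigl[|Y_{s+h}-Y_s|^2|\cF_s\bigr]\le\EE\bigl[|Y_{s+h}-V|^2|\cF_s\bigr]\\
&\le\EE\biggl[2C_0^2\int_s^{s+h}|\sigma(P_r)|^2dr+2\rho_h^2\,\Big|\,\cF_s\biggr].
\end{split}
\end{equation*}
Put $g_r=|Z_r|^2-2C_0^2|\sigma(P_r)|^2$. Writing $hg_s=\int_s^{s+h}g_rdr+\int_s^{s+h}(g_s-g_r)dr$ and conditioning on $\cF_s$,
we deduce that
$$
\EE\bigl[g_s^+\bigr]\le\frac2h\,\EE[\rho_h^2]+\frac1h\int_s^{s+h}\EE|g_r-g_s|\,dr.
$$
For almost every $s$, the right-hand side tends to $0$ with $h$, by Lebesgue's differentiation theorem for the integrable
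$L^1(\Omega)$-valued function $r\mapsto g_r$. Thus $g\le0$ almost everywhere for $dt\otimes d\PP$. Setting $Z=0$ on the exceptional set,
we obtain \eqref{eq:Z} with $C=\sqrt2\,C_0$. \qed

\begin{remark}
By a shift of time, Theorem \ref{thm:main} holds on any interval $[t_0,T]$, with a constant $C$ that is non-decreasing in $T-t_0$.
Also, \eqref{eq:v} contains the Markovian representation $Y_t=v(t,P_t,E_t)$ for $t<T$, and Lemma \ref{lem:stability} shows that
$v(t,\cdot,\cdot)$ is $C_0$-Lipschitz in $p$ and $1/[\ell_1(T-t)]$-Lipschitz in $e$. These are the Lipschitz bounds of
\cite[Proposition 2.10]{CD}.
\end{remark}

\section{\textbf{Point Mass at the Threshold}}
\label{se:dirac}

We now show that the relaxation in \eqref{eq:terminal} cannot be dispensed with. As in \cite[Section 3]{CD}, we take
$\phi={\mathbf 1}_{[\Lambda,+\infty)}$ and we assume that $b$ and $\sigma$ are bounded by $L$, so that $|Z_t|\le CL$. The two statements
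below imply Propositions 3.4 and 3.7 of \cite{CD}, without the H\"older assumption made there on $\partial_yf$. Both rely on the
fact that $Y$ has little room to move over a short time.

We denote by $(P,E,Y,Z)$ the solution starting from $(p,e)$ at time $t_0<T$, and we write $f_0=f(\cdot,0)$. Following \cite{CD}, we set
$\bar e=e-\EE\int_{t_0}^Tf_0(P_s)ds$.

\subsection{\textbf{Starting Inside the Cone}}

\begin{proposition}
There is a constant $C'$, depending only on $L$, such that
$$
\PP\{E_T=\Lambda\}\ge1-C'(T-t_0)^{1/2}
$$
whenever $T-t_0\le1$ and $(\bar e-\Lambda)/(T-t_0)\in[\ell_1/4,3\ell_1/4]$.
\end{proposition}

{\bf Proof.}
We may assume that $t_0=0$ and $T\le1$. Let
$$
U=\int_0^T\bigl(f_0(P_s)-\EE[f_0(P_s)]\bigr)ds,\qquad R=\int_0^T|Y_s-Y_T|ds.
$$
Since $b$, $\sigma$ and $Z$ are bounded and $f_0$ is Lipschitz, $\EE[|U|+LR]\le C''T^{3/2}$, where $C''$ depends only on $L$. Now,
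$$
E_T-\Lambda=\bar e-\Lambda-U-\int_0^T\bigl[f(P_s,Y_s)-f_0(P_s)\bigr]ds,
$$
and the last integrand lies between $\ell_1Y_s$ and $\ell_2Y_s$. If $E_T>\Lambda$, then $Y_T=1$ and $\int_0^TY_sds=T-R$, so that
$0<3\ell_1T/4+|U|-\ell_1(T-R)$. If $E_T<\Lambda$, then $Y_T=0$ and $\int_0^TY_sds=R$, so that $0>\ell_1T/4-|U|-\ell_2R$.
In both cases, $|U|+LR>T/(4L)$, and we conclude by Markov's inequality. \qed

\subsection{\textbf{The Uniformly Elliptic Case}}

\begin{proposition}
Assume further that $\sigma^\top\sigma\ge L^{-1}I_d$, and that $f_0$ is continuously differentiable with $|\nabla f_0|\ge L^{-1}$.
Then, for every initial condition, $\PP\{E_T=\Lambda\}>0$, and the conditional law of $Y_T$ given $E_T=\Lambda$ has support $[0,1]$.
\end{proposition}

{\bf Proof.}
\textit{First Step. Both Outcomes Remain Possible.}
By Peano's theorem, the equations $\dot q=\pm\nabla f_0(q)/|\nabla f_0(q)|$ have global solutions, along which $\pm f_0$ grows at rate at
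least $1/L$. So $f_0$ is unbounded from above and from below. Given $t\in[t_0,T)$ and $p'\in\RR^d$, the same is true of
$\int_t^Tf_0(\psi_s)ds$ as $\psi$ ranges over the continuous paths with $\psi_t=p'$: it suffices to move quickly to a suitable point and to stay there.
As $b$, $\sigma$ and $\sigma^{-1}$ are bounded, the support theorem \cite[Theorem I.8.5]{Bass} asserts that the diffusion $P^{t,p'}$ started from $p'$ at
time $t$ remains within distance $1$ of any such path with positive probability. Since $f_0$ is Lipschitz, the support of the law of
$\int_t^Tf_0(P^{t,p'}_s)ds$ is therefore unbounded in both directions. Now $|E_T-E_t+\int_t^Tf_0(P_s)ds|\le LT$. By the Markov property of $P$,
the events $\{E_T>\Lambda\}$ and $\{E_T<\Lambda\}$ have positive conditional probability given $\cF_t$, almost surely. Hence so do
$\{Y_T=1\}$ and $\{Y_T=0\}$.

\vspace{5pt}
\textit{Second Step. Intermediate Values.}
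Let $(y-\varepsilon,y+\varepsilon)\subset(0,1)$, with $\varepsilon>0$, and choose $t\in[t_0,T)$ such that $C^2L^2(T-t)<\varepsilon^2$. Set
$\tau=\inf\{s\in[t,T]:Y_s=y\}\wedge T$ and $A=\{Y_\tau=y\}$. By continuity, $A$ contains $\{Y_t\le y,Y_T=1\}\cup\{Y_t\ge y,Y_T=0\}$, so that
$\PP(A)>0$ by the first step. Moreover,
$$
\EE\bigl[{\mathbf 1}_A|Y_T-y|^2\bigr]=\EE\biggl[{\mathbf 1}_A\int_\tau^T|Z_s|^2ds\biggr]<\varepsilon^2\,\PP(A).
$$
Thus $\{|Y_T-y|<\varepsilon\}$ has positive probability. On this event $0<Y_T<1$, so that $E_T=\Lambda$ by \eqref{eq:terminal}. \qed

\section{\textbf{Appendix}}
\label{se:appendix}

We show here that the factor $|\sigma(P_t)|$ cannot be dropped from \eqref{eq:Z}.

\begin{proposition}
Let $d=1$, $b=0$, $\sigma(p)=p$, $f(p,y)=y-p$ and $\phi={\mathbf 1}_{[0,+\infty)}$, so that {\rm({\bf A})} holds with $L=1$. For any $T>0$,
there is no constant $C$ such that $|Z|\le C$, almost everywhere for $dt\otimes d\PP$, for all initial conditions $(p,e)$.
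\end{proposition}

{\bf Proof.}
Suppose that such a constant exists. Since $\sin(\pi Y_t)\ge0$, It\^o's formula shows that
$\exp(\pi^2C^2t/2)\sin(\pi Y_t)$ is a submartingale. Therefore, for every initial condition,
\begin{equation}
\label{eq:sine}
\EE\bigl[\sin(\pi Y_T)\bigr]\ge\exp(-\pi^2C^2T/2)\sin(\pi Y_0).
\end{equation}
The random variable $I=\int_0^T\exp(W_t-t/2)dt$ is not constant, so we can find $a$ such that $\PP\{I=a\}=0$ and $q=\PP\{I>a\}\in(0,1)$.
The solution starting from $(p,e)=(n,-na)$ satisfies
$$
E_T^n=n(I-a)-\int_0^TY^n_tdt,\qquad 0\le\int_0^TY^n_tdt\le T.
$$
By \eqref{eq:terminal}, $Y_T^n$ converges almost surely to ${\mathbf 1}_{\{I>a\}}$ as $n$ tends to $+\infty$. Hence the left-hand side of \eqref{eq:sine}
tends to $0$, whereas $Y_0^n=\EE[Y_T^n]$ tends to $q$, and $\sin(\pi q)>0$. This is a contradiction. \qed

\end{document}
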